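\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Curved analogues on CR manifolds]
{Curved analogues of invariant differential operators on integrable CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\MM{\mathbb{M}}
\newcommand\VV{\mathbb{V}}
\newcommand\LL{\mathbb{L}}
\newcommand\TT{\mathsf{T}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fp{\mathfrak{p}}
\newcommand\calE{\mathcal{E}}
\newcommand\calG{\mathcal{G}}
\newcommand\calP{\mathcal{P}}
\newcommand\calU{\mathcal{U}}
\newcommand\br{\boldsymbol{\rho}}
\newcommand\pa{\partial}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
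\maketitle
\begin{abstract}
We prove that every invariant linear differential operator between irreducible homogeneous bundles over the CR hyperquadric has a curved analogue on integrable CR manifolds, in every dimension and signature. This includes the longest operator of each BGG sequence, whose conformal counterpart can fail to exist. We use the Monge--Amp\`ere ambient metric to couple the critical GJMS operator to Hermitian CR vector bundles, and obtain the remaining operators by curved translation.
\end{abstract}

\section{Introduction}
The invariant differential operators on the homogeneous model of a parabolic geometry correspond to homomorphisms of generalized Verma modules. A basic problem is to decide which of them have {\it curved analogues}, that is, extend to natural invariant operators on curved manifolds. In conformal geometry, the curved translation principle (\cite{ER}, \cite{ES}) gives an analogue of every operator between irreducible bundles, apart from the longest nonstandard operators in even dimensions. This exception is real: in dimension $N$ even, $\Delta^k$ has a curved analogue for $k\le N/2$ (\cite{GJMS}) and has none for $k>N/2$ if $N\ge4$ (\cite{G}, \cite{GH}).

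In this article we solve the problem for CR geometry. Let $M$ be a manifold of dimension $2n+1\ge3$ with an integrable CR structure whose Levi form is nondegenerate of signature $(p,q)$. The model is the hyperquadric $G/P$, where $G=SU(p+1,q+1)$ and $P$ is the stabilizer of a null line.

The standard operators of the Bernstein--Gelfand--Gelfand (BGG) sequences have curved analogues by \cite{CSS} and \cite{CD}, and the relative BGG sequences \cite{CSo2} supply further operators in singular infinitesimal character. For the density bundles $\calE(w,w')$, Gover and Graham \cite{GG} constructed the invariant powers of the sub-Laplacian when $w=w'=0$ or when $w,w'$ are not both nonnegative integers, and for all weights when $n=1$; see also \cite{M2}. The weight $(1,1)$ is treated in \cite{HMM}. The weights missing from \cite{GG} for $n\ge2$ are the scalar instances of the longest operators, which go from the first bundle of a BGG sequence to the last one. There is one such operator for each irreducible representation of $G$, and in general it acts on tensors. We show that CR geometry has no exceptional operators, of this or any other type.

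\begin{thm}\label{main}
Let $D$ be a $G$-invariant linear differential operator on $G/P$ between the bundles induced by two irreducible finite dimensional complex representations of $P$. Then $D$ has a curved analogue on integrable CR manifolds of signature $(p,q)$. Moreover, the analogue can be coupled to any Hermitian CR bundle.
\end{thm}

The terms are defined in \S2. No condition is imposed on the infinitesimal character, which may be singular or nonintegral.

\begin{cor}\label{long}
For each irreducible finite dimensional representation of $G$, there is a formally self-adjoint, CR invariant natural differential operator from the first to the last bundle of its BGG sequence which is nonzero on $G/P$.
\end{cor}

Our argument in \S3 resembles Marugame's construction \cite{M1} of GJMS operators on strictly convex hypersurfaces. There the ambient metric is the Hessian of an approximate solution to a Monge--Amp\`ere equation, and the operators are obstructions to harmonic extension. Following \cite{HMM}, he goes past the critical order by computing how the undetermined term of the solution changes the ambient Laplacian, and showing that the change is harmless at one particular weight. We make a similar computation for the fiber metric of a vector bundle. We extend the metric to the ambient space by a formal version of the Dirichlet problem for the Hermitian Yang--Mills equation (cf.\ \cite{D}). The undetermined term changes the Laplacian by a multiple of the antiholomorphic Euler field, and this field annihilates sections of weight $(0,0)$. Hence the critical GJMS operator can be coupled to tractor bundles, which is the input that curved translation lacks in conformal geometry.

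The algebraic tools are not new. We use semi-holonomic Verma modules \cite{ES}, splitting operators built from curved Casimir operators \cite{CSo1}, and translation functors \cite{J}. Induced modules for groups of real rank one were analyzed in \cite{BC}; we derive directly the bounds on homomorphisms that we need. Integrability is used in an essential way, and we make no claim for partially integrable structures or for reducible representations of $P$.
\medskip

The paper is arranged as follows. In \S2 we recall natural operators, generalized Verma modules and the ambient metric. In \S3 we construct the GJMS operators with coefficients, up to the critical order. In \S4 we prove the form of the curved translation principle that we use. In \S5 we bound the spaces of homomorphisms and prove Theorem \ref{main} and Corollary \ref{long}.
\medskip

\noindent{\it Notations.} Repeated indices are summed. The indices $I,J$ run from $0$ to $n+1$, and $\alpha$ runs from $1$ to $n$. All representations are complex, and the representations of $G$ and $P$ are finite dimensional.

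\section{Preliminaries}
\subsection{Natural operators}
We fix an orientation of the contact forms and a line bundle $\calE(1,0)$ whose $(n+2)$-nd power is dual to the canonical bundle; such a root always exists locally. We put $\calE(w,w')=\calE(1,0)^w\otimes\ol{\calE(1,0)}{}^{w'}$ for $w-w'\in\Z$. These data determine the normal Cartan geometry $(\pi\colon\calG\to M,\omega)$ of type $(G,P)$; see \cite{CS}. For a $P$-module $U$, we denote by $\calE[U]$ the bundle associated with the {\it dual} module $U^*$.

A {\it Hermitian CR bundle} is a complex vector bundle $E$ with a nondegenerate Hermitian form $h$ and a connection which preserves $h$ and whose curvature vanishes on $\wedge^2T^{0,1}M$. Tensor products of such bundles are again of this kind. An irreducible $G$-module $F$ carries an invariant nondegenerate Hermitian form, and the tractor curvature of an integrable CR structure vanishes on $\wedge^2T^{0,1}M$ (\cite[\S3]{GG}). Thus the tractor bundle $\calE[F]$ is a Hermitian CR bundle.

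A contact form $\theta$ splits each $\calE[U]$ into weighted tensor bundles, which carry the Tanaka--Webster connection. A linear differential operator $\calE[U]\otimes E\to\calE[U']\otimes E$ is {\it natural} if it is given in every unitary frame by one universal formula in the covariant derivatives of the section, whose coefficients are polynomials in the components of the Tanaka--Webster curvature and torsion, the curvature of $E$, and their covariant derivatives. It is {\it CR invariant} if it does not depend on $\theta$. The Cartan connection has such a polynomial expression (\cite[\S3]{GG}, \cite[\S5.2]{CS}), so operators built from $\omega$ are natural.

A {\it curved analogue} of an invariant operator $D$ on $G/P$, coupled to $E$, is a CR invariant natural operator which equals $D\otimes\mathrm{id}$ when $M=G/P$ and $E$ is trivial and flat.

\subsection{Generalized Verma modules}
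Let $\fg=\mathfrak{sl}(n+2,\C)=\fg_-\oplus\fp$, where $\fp$ is the complexified Lie algebra of $P$, block upper triangular with blocks of sizes $1,n,1$. The grading element $\epsilon=\mathrm{diag}(1,0,\dots,0,-1)$ has eigenvalues $-1,-2$ on $\fg_-$. We set $\MM(U)=\calU(\fg)\otimes_{\calU(\fp)}U$. Since $P$ is connected, invariant differential operators $\calE[U]\to\calE[U']$ on $G/P$ correspond to $\fg$-homomorphisms $\MM(U')\to\MM(U)$.

We call a homomorphism {\it liftable} if its operator has a curved analogue coupled to every Hermitian CR bundle. Linear combinations and compositions of liftable homomorphisms are liftable. If $\Phi$ is liftable and $F$ is an irreducible $G$-module, then so is $\Phi\otimes\mathrm{id}_F$ under the identification $\MM(U)\otimes F=\MM(U\otimes F)$: we replace $E$ by $\calE[F]\otimes E$.

We label an irreducible $P$-module $U_x$ by its highest weight plus $(n+1,n,\dots,0)$, written as
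$$
x=(a\,|\,B\,|\,c),\qquad B=(b_1>\dots>b_n)\in\Z^n,\quad a+c\in\Z,
$$
modulo adding the same integer to all entries. We put $\MM(x)=\MM(U_x)$, and write $\VV(x)$ and $\LL(x)$ for the ordinary Verma module and its simple quotient. We call $x$ {\it integral} if $a,c\in\Z$. The bundle $\calE(w,w')$ has the label
\begin{equation}\label{label}
(w+n+1\,|\,n,\dots,1\,|\,-w').
\end{equation}

Set $d(x,y)=\dim\Hom(\MM(y),\MM(x))$, so that $d(x,x)=1$. If $d(x,y)\neq0$ and $y=(a'|B'|c')$, then we may take $y$ to be a rearrangement of the entries of $x$, and $x-y$ is a sum of positive roots. In particular $a-a'$ and $c'-c$ are nonnegative integers. Comparing the eigenvalues of $\epsilon$, we see that the order of the operator is at most
\begin{equation}\label{order}
(a-a')+(c'-c).
\end{equation}
If $U_x$ and $U_y$ are one dimensional, then $d(x,y)\le1$ by \cite{L}.

Put $x^\dagger=(c\,|\,B\,|\,a)$. For integral $x$, the bundle $\calE[U_{x^\dagger}]$ is the conjugate dual of $\calE[U_x]$ tensored with the bundle $\calE(-n-1,-n-1)$ of volume densities. Taking formal adjoints therefore gives
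\begin{equation}\label{dual}
d(x,y)=d(y^\dagger,x^\dagger).
\end{equation}

We recall translation functors from \cite[Chapter 2]{J} and \cite[Chapter 7]{H}. Let $X$ be a multiset of $n+2$ integers, and let $u\mapsto\bar u$ be a weakly increasing map from its values to $\Z$. It sends $X$ to a multiset $\bar X$, and each arrangement $x$ of $X$ to an arrangement $\bar x$ of $\bar X$. There are exact biadjoint functors $\TT$ from the block of $X$ in category $\mathcal O$ to that of $\bar X$, and $\TT'$ in the opposite direction. Each is given by tensoring with an irreducible $G$-module and projecting to a generalized central character. They have the following properties.
\begin{itemize}
\item[(T1)] $\TT\VV(x)=\VV(\bar x)$, and $\TT'\VV(\bar x)$ has a filtration whose quotients are the $\VV(x)$ with $x$ lying over $\bar x$, each taken once.
\item[(T2)] $\TT\LL(x)\ne0$ if and only if $\bar u>\bar v$ whenever $u>v$ and an entry $u$ stands to the left of an entry $v$ in $x$.
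\item[(T3)] If $u\mapsto\bar u$ is strictly increasing, then $\TT$ is an equivalence with inverse $\TT'$.
\end{itemize}
We call an arrangement {\it admissible} if its middle $n$ entries strictly decrease. The module $\MM(x)\otimes F$ is filtered by generalized Verma modules, and the character of $\MM(x)$ is the alternating sum of the characters of the $\VV(\sigma x)$ over the permutations $\sigma$ of $B$. Hence (T1) also holds for the modules $\MM(x)$ with $x$ admissible, where $\MM(\bar x)$ is read as $0$ if $\bar x$ is not admissible.

The equivalence in (T3) also exists for two nonintegral weights which have an integral difference and are dominant and regular for their common integral root system (\cite[\S\S7.6, 7.8]{H}).

\subsection{The ambient metric}
Let $M$ be a Levi nondegenerate hypersurface in an open set $\Omega\subset\C^{n+1}$. On $\C^*\times\Omega$ we use the coordinates $(\zeta^I)=(\zeta^0,\zeta^0z)$. A function has {\it weight} $(w,w')$ if it is multiplied by $\lambda^w\bar\lambda^{w'}$ under $\zeta\mapsto\lambda\zeta$. The restrictions of such functions over $M$ are the sections of $\calE(w,w')$. A local biholomorphism lifts, by a root of its Jacobian, to a homogeneous map preserving $d\zeta^0\wedge\dots\wedge d\zeta^{n+1}$.

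By Fefferman \cite{Fe}, there is a defining function $\br$ of weight $(1,1)$, inducing the given orientation, such that $g_{I\bar J}=\pa_I\pa_{\bar J}\br$ satisfies
$$
|\det(g_{I\bar J})|=1+O(\br^{n+2}).
$$
It is unique modulo $O(\br^{n+3})$. It is obtained from any defining function by a finite recursion, which uses only the nondegeneracy of the Levi form. Thus the ambient metric $g$ is determined modulo $O(\br^{n+1})$. By homogeneity,
\begin{equation}\label{euler}
g^{I\bar J}\pa_{\bar J}\br=\zeta^I,\qquad g^{I\bar J}\pa_I\br=\bar\zeta^J,\qquad
g^{I\bar J}\pa_I\br\,\pa_{\bar J}\br=\br.
\end{equation}

\section{GJMS operators with coefficients}
\subsection{Extension of the fiber metric}
Let $M\subset\Omega$ be as above, and let $h$ be a nondegenerate Hermitian matrix function on $M$. We regard $h$ as a fiber metric written in a holomorphic frame. For a Hermitian extension of $h$ to $\Omega$, viewed as a function of weight $(0,0)$, we set
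$$
\Lambda(h)=g^{I\bar J}\bigl(\pa_I\pa_{\bar J}h-(\pa_{\bar J}h)h^{-1}(\pa_Ih)\bigr),\qquad
\Box f=g^{I\bar J}h^{-1}\pa_I(h\,\pa_{\bar J}f),
$$
where $f$ is a column vector. The matrix $\Lambda(h)$ is Hermitian of weight $(-1,-1)$, and $h^{-1}\Lambda(h)$ is the trace of the Chern curvature up to sign. Both $\Lambda$ and $\Box$ are covariant under holomorphic changes of frame. From \eqref{euler} and $\zeta^I\pa_Ih=0$, we obtain for $f$ of weight $(v,v')$
\begin{equation}\label{comm}
\Box(\br^jf)=\br^j\Box f+j(n+1+j+v+v')\br^{j-1}f.
\end{equation}

\begin{lem}\label{hym}
There is a Hermitian extension of $h$ with $\Lambda(h)=O(\br^n)$. It is unique modulo $O(\br^{n+1})$, and the condition does not depend on the choice of $\br$.
\end{lem}
\begin{proof}
Let $j\ge1$ and let $\eta$ be Hermitian of weight $(-j,-j)$. We claim that
\begin{equation}\label{var}
\Lambda(h+\br^j\eta)=\Lambda(h)+j(n+1-j)\br^{j-1}\eta+O(\br^j).
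\end{equation}
The first term of $\Lambda$ contributes the displayed expression, by the scalar case of \eqref{comm}. In the second term, the change of $h^{-1}$ is $O(\br^j)$. The parts of order $j-1$ in the cross terms contain $\zeta^I\pa_Ih$ or $\bar\zeta^J\pa_{\bar J}h$, which vanish. The term quadratic in the derivatives of $\br^j\eta$ is $O(\br^{2j-1})$ by \eqref{euler}. This proves \eqref{var}.

Since $j(n+1-j)\ne0$ for $1\le j\le n$, induction on $j$ gives both existence and uniqueness. A change of $\br$ alters $\Lambda(h)$ only by $O(\br^{n+1})$.
\end{proof}

From now on we use an extension given by this lemma.

\subsection{GJMS construction}
Suppose that $k=n+1+w+w'$ is a positive integer, and let $f$ be a vector of sections of $\calE(w,w')$. Take any extension $f_0$ of weight $(w,w')$ and put
$$
f_j=-\frac{\Box f_{j-1}}{j(k-j)}\quad(1\le j\le k-1),\qquad \wt f=\sum_{j=0}^{k-1}\br^jf_j.
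$$
By \eqref{comm}, for $\phi$ of weight $(w-j,w'-j)$ we have
\begin{equation}\label{comm2}
\Box(\br^j\phi)=j(k-j)\br^{j-1}\phi+\br^j\Box\phi.
\end{equation}
It follows that
\begin{equation}\label{harm}
\Box\wt f=\br^{k-1}\psi,\qquad \psi=\frac{(-1)^{k-1}}{\{(k-1)!\}^2}\,\Box^kf_0.
\end{equation}
Equation \eqref{comm2} for $j<k$ shows that an extension with $\Box\wt f=O(\br^{k-1})$ is unique modulo $O(\br^k)$. The case $j=k$ shows that $\psi|_M$ is the same for all such extensions. Hence $\calP_kf:=\Box^kf_0|_M$ defines a differential operator from weight $(w,w')$ to weight $(w-k,w'-k)$.

\begin{prop}\label{indep}
Assume that $k\le n$, or that $w=w'=0$ and so $k=n+1$. Then $\calP_k$ depends neither on $\br$ nor on the extension of $h$.
\end{prop}
\begin{proof}
Let $\br',h'$ be other choices, with Laplacian $\Box'$. Then $g'^{I\bar J}=g^{I\bar J}+O(\br^{n+1})$ and $h'=h+\br^{n+1}\eta$ for some $\eta$. Thus
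$$
h'^{-1}\pa_Ih'=h^{-1}\pa_Ih+(n+1)\br^n(\pa_I\br)\,h^{-1}\eta+O(\br^{n+1}).
$$
Take $\wt f$ as in \eqref{harm}. Since $\bar\zeta^J\pa_{\bar J}\wt f=w'\wt f$, \eqref{euler} gives
$$
\Box'\wt f=\br^{k-1}\psi+(n+1)\,w'\br^n\,h^{-1}\eta\,\wt f+O(\br^{n+1}).
$$
The last two terms are $O(\br^k)$ when $k\le n$, and also when $k=n+1$ and $w'=0$. As $\br'=\br+O(\br^{n+3})$, we obtain $\Box'\wt f=\br'^{\,k-1}(\psi+O(\br))$. Therefore $\calP_k'f=\calP_kf$.
\end{proof}

In this range, then, $\calP_k$ is invariant under local biholomorphisms and holomorphic changes of frame.

\subsection{Abstract CR manifolds}
We now remove the assumption that $M$ is embedded and that $E$ has CR frames.

\begin{prop}\label{scalar}
Let $x=(a\,|\,n,\dots,1\,|\,c)$ with integers $0\le c<a\le n+1$. Then there is a nonzero liftable homomorphism $\MM(x^\dagger)\to\MM(x)$.
\end{prop}
\begin{proof}
By \eqref{label}, $x$ and $x^\dagger$ are the labels of $\calE(w,w')$ and $\calE(w-k,w'-k)$, where $w=a-n-1$, $w'=-c$ and $k=a-c$. We have $k\le n+1$, with equality only if $w=w'=0$. So Proposition \ref{indep} applies.

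Let $E$ be a Hermitian CR bundle on $M$. Fix $\theta$, a point $o$, and unitary frames at $o$. Take geodesic normal coordinates $(z,t)$ for the Tanaka--Webster connection, and extend the frames by radial parallel transport. By the structure equations, the Taylor coefficients of the frame $Z_{\bar\alpha}$ of $T^{0,1}M$ and of all connection forms are universal polynomials in the covariant derivatives of the curvatures and the torsion at $o$ (cf.\ \cite[\S2]{JL}).

We work with formal power series in the independent variables $z,\bar z,t$. The fields $Z_{\bar\alpha}$ are involutive and equal $\pa/\pa\bar z^\alpha$ at $o$, and the connection of $E$ is flat along them. By the formal Frobenius theorem, a series or a formal section annihilated by the $\nabla_{\bar\alpha}$ is uniquely determined by its restriction to $\bar z=0$, and this restriction is arbitrary. Let $u^1,\dots,u^{n+1}$ be the CR series restricting to $z^1,\dots,z^n,t$, and take the formal CR frame of $E$ restricting to the parallel frame. Then $u$ is a formal CR embedding onto a hypersurface whose tangent space and Levi form at $0$ are the standard ones. We trivialize $\calE(1,0)$ by a root of $du^1\wedge\dots\wedge du^{n+1}$.

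Realize the Taylor series of the hypersurface, of $h$ and of a section $f$ by smooth data, and define $\calP_kf(o)$ by the preceding construction. This value depends on finitely many Taylor coefficients. It depends on them polynomially, since at $0$ we invert, or take roots of, only determinants with fixed nonzero values. It is therefore given by a universal formula of the required type.

Every CR series is a formal power series in $u$. Hence another choice of $\theta$ or of the frames changes the data by a formal biholomorphism and a formal holomorphic change of frame. After truncating these at a high order, we see from Proposition \ref{indep} that $\calP_kf(o)$ is unchanged. Thus $\calP_k$ is natural and CR invariant.

On $G/P$ with $E$ trivial and flat, we may take $\br$ to be the Hermitian form on $\C^{n+2}$ and $h$ to be constant. Then $\calP_k$ is a $G$-invariant scalar operator acting componentwise. Over $M$, the metric $g$ induces the Levi form on $\ker\pa\br/\C\zeta$. So the principal symbol of $\calP_k$ is the $k$-th power of the inverse Levi form, and $\calP_k\ne0$.
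\end{proof}

\section{Curved translation}
\subsection{Semi-holonomic modules}
We follow \cite{ES} and \cite{CSo1}, keeping track of the coefficient bundle. A section $s$ of $\calE[U]\otimes E$ is a $P$-equivariant linear family $u\mapsto s(u)$, $u\in U$, of sections of $\pi^*E$. For $\xi\in\fg$, let $\nabla_\xi$ be the covariant derivative on $\pi^*E$ along $\omega^{-1}(\xi)$. The curvatures of $\omega$ and $\pi^*E$ are horizontal, so
\begin{equation}\label{rel}
\nabla_Ys(u)=s(Yu),\qquad[\nabla_Y,\nabla_\xi]=\nabla_{[Y,\xi]}\qquad(Y\in\fp,\ \xi\in\fg).
\end{equation}
Let $\ol\MM(U)$ be the quotient of $(\bigotimes\fg)\otimes U$ by the span of the elements
$$
\tau\otimes Y\otimes u-\tau\otimes Yu,\qquad
\tau\otimes(Y\otimes\xi-\xi\otimes Y-[Y,\xi])\otimes\tau'\otimes u,
$$
where $\tau,\tau'\in\bigotimes\fg$. It is spanned by $(\bigotimes\fg_-)\otimes U$ and projects onto $\MM(U)$. By \eqref{rel}, the assignment
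$$
\xi_1\otimes\dots\otimes\xi_r\otimes u\longmapsto\nabla_{\xi_1}\cdots\nabla_{\xi_r}s(u)
$$
factors through $\ol\MM(U)$, and it is $P$-equivariant. Hence a $P$-map $U'\to\ol\MM(U)$ defines a curved analogue, coupled to $E$, of its projection $U'\to\MM(U)$.

We denote by $\sigma\colon\calU(\fg)\to\bigotimes\fg$ the $G$-equivariant section given by symmetric tensors.

\begin{lem}\label{two}
A homomorphism of order at most $2$ is liftable.
\end{lem}
\begin{proof}
Let $\calU_r(\fg)$ be the usual filtration. By the Poincar\'e--Birkhoff--Witt theorem, the kernel of $\calU_2(\fg)\otimes U\to\MM(U)$ is spanned by the elements $\tau Y\otimes u-\tau\otimes Yu$ with $\tau\in\calU_1(\fg)$ and $Y\in\fp$. We have $\sigma(Y)=Y$ and
$$
\sigma(\xi Y)=\tfrac12(\xi\otimes Y+Y\otimes\xi+[\xi,Y]),
$$
and the latter agrees with $\xi\otimes Y$ modulo the defining relations of $\ol\MM(U)$. Thus $\sigma\otimes\mathrm{id}$ induces a $P$-equivariant section of $\ol\MM(U)\to\MM(U)$ over the elements of order at most $2$.
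\end{proof}

Let $0=U_0\subset U_1\subset\dots\subset U_N=U$ be a composition series of a $P$-module, and let $\chi_r$ be the central character of $\MM(U_r/U_{r-1})$. For a central character $\chi$, the generalized eigenspace $\MM(U)_\chi$ is a direct summand of $\MM(U)$. It is filtered by the $\MM(U_r/U_{r-1})$ with $\chi_r=\chi$.

\begin{lem}\label{split}
Let $m$ and $l$ be the smallest and the largest index $r$ with $\chi_r=\chi$. Then the homomorphisms
$$
\MM(U_m/U_{m-1})\hookrightarrow\MM(U)_\chi\hookrightarrow\MM(U),\qquad
\MM(U)\twoheadrightarrow\MM(U)_\chi\twoheadrightarrow\MM(U_l/U_{l-1})
$$
are liftable.
\end{lem}
\begin{proof}
For $z$ in the center of $\calU(\fg)$, the $P$-map $u\mapsto\sigma(z)\otimes u$ defines a curved analogue $Z$ of the action of $z$. It commutes with the bundle maps induced by $P$-maps. Suppose for a moment that $U$ is irreducible. Then $\sigma(z)\otimes u$ has the same $\epsilon$-eigenvalue as $U$, so it lies in $U\subset\ol\MM(U)$. Projecting to $\MM(U)$, we see that $Z$ is multiplication by the value of the central character at $z$, also on curved manifolds.

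For each $r$ with $\chi_r\ne\chi$, choose a central element $z_r$ with $\chi_r(z_r)=0$ and $\chi(z_r)=1$. By the above, if $s$ vanishes on $U_{r-1}$ then $Z_rs$ vanishes on $U_r$.

Consequently $Z_{m-1}\cdots Z_1s$ vanishes on $U_{m-1}$ for every $s$, and its restriction to $U_m$ is a section of $\calE[U_m/U_{m-1}]\otimes E$. On $G/P$, the element $z_1\cdots z_{m-1}$ annihilates $\MM(U_{m-1})$ and acts as the identity on $\MM(U_m)_\chi\cong\MM(U_m/U_{m-1})$. So we have lifted the first homomorphism.

For the second, extend a section of $\calE[U_l/U_{l-1}]\otimes E$ to a section $s$ of $\calE[U/U_{l-1}]\otimes E$ by the splitting that $\theta$ defines. Two extensions differ by a section vanishing on $U_l$, so $Z_N\cdots Z_{l+1}s$ does not depend on $\theta$. On $G/P$, the element $z_{l+1}\cdots z_N$ acts on $\MM(U/U_{l-1})$ as the projection onto the $\chi$-summand $\MM(U_l/U_{l-1})$. This lifts the second homomorphism.
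\end{proof}

\subsection{Translation of liftable homomorphisms}
\begin{prop}\label{trans}
{\rm (i)} If $\TT$ is a translation equivalence, then $\Phi\colon\MM(y)\to\MM(x)$ is liftable if and only if $\TT\Phi$ is liftable.

{\rm (ii)} Suppose that exactly two admissible arrangements $x^+,x^-$ lie over $\bar x$, the difference $a-c$ being larger for $x^+$ than for $x^-$. Suppose the same for $y^+,y^-$ over $\bar y$. If $d(x^+,y^+)=0$ and there is a nonzero liftable homomorphism $\Phi\colon\MM(\bar y)\to\MM(\bar x)$, then there is a nonzero liftable homomorphism $\MM(y^+)\to\MM(x^-)$.
\end{prop}
\begin{proof}
(i) Let $F$ and $\chi$ define $\TT$. Each of $U_x\otimes F$ and $U_y\otimes F$ has exactly one composition factor with central character $\chi$. Hence $\TT\Phi$ is the composite of $\Phi\otimes\mathrm{id}_F$ with two homomorphisms from Lemma \ref{split}. The converse follows by using $\TT'$.

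(ii) Let $F$ define $\TT'$. We choose composition series of $U_{\bar x}\otimes F$ and $U_{\bar y}\otimes F$ along which the eigenvalue of $\epsilon$ weakly decreases. By (T1) we have an exact sequence
$$
0\to\MM(x^+)\to\TT'\MM(\bar x)\xrightarrow{\ \kappa\ }\MM(x^-)\to0
$$
and an inclusion $\iota\colon\MM(y^+)\to\TT'\MM(\bar y)$. The composite $\kappa\circ\TT'\Phi\circ\iota$ is liftable by Lemma \ref{split}. Under the adjunction, $\iota$ corresponds to a nonzero endomorphism of $\TT\MM(y^+)=\MM(\bar y)$, which is a scalar. Thus $\TT'\Phi\circ\iota$ corresponds to a nonzero multiple of $\Phi$, and is nonzero. Its image cannot lie in $\MM(x^+)$, because $d(x^+,y^+)=0$. Hence the composite is nonzero.
\end{proof}

\section{Construction of the curved analogues}
\subsection{Bounds on homomorphisms}
Let $x,y$ be admissible arrangements of a multiset $X$ of integers. We number the distinct values of $X$ by $0,1,\dots,m$ in decreasing order. We write $x=[i,j]$ if its first and last entries have the numbers $i$ and $j$, and similarly $y=[i',j']$. If $d(x,y)\ne0$, then $i'\ge i$ and $j'\le j$, and we call
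$$
\delta=(i'-i)+(j-j')
$$
the {\it depth} of the pair. By (T3) and Proposition \ref{trans} (i), neither $d(x,y)$ nor liftability changes if we replace the values by consecutive integers. Then \eqref{order} and Lemma \ref{two} show that
\begin{equation}\label{shallow}
\text{every homomorphism of depth $\delta\le2$ is liftable.}
\end{equation}

For $1\le r\le m$, let $\TT_r$ be the translation which merges the values numbered $r-1$ and $r$, and no others. We call an entry {\it simple} if its value occurs once in $X$.

\begin{lem}\label{test}
Assume that $1\le r\le m$ and that one of the following holds:
\begin{itemize}
\item[(a)] $a'$ is simple and $r=i'$;
\item[(b)] $c'$ is simple and $r=j'+1$;
\item[(c)] $a$ is simple and $r=i+1$;
\item[(d)] $c$ is simple and $r=j$.
\end{itemize}
Then $d(x,y)\le d(\bar x,\bar y)$ for the translation $\TT_r$. In particular, $d(x,y)=0$ if $B$ or $B'$ contains both of the merged values.
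\end{lem}
\begin{proof}
In cases (a) and (b), we have $\TT_r\LL(y)\ne0$ by (T2). The image of a nonzero homomorphism $\MM(y)\to\MM(x)$ has $\LL(y)$ as a quotient, so the exact functor $\TT_r$ does not annihilate it. Thus $\TT_r$ is injective on $\Hom(\MM(y),\MM(x))$. Cases (c) and (d) are cases (b) and (a) for the pair $(y^\dagger,x^\dagger)$, so they follow from \eqref{dual}.
\end{proof}

\begin{lem}\label{singular}
Suppose that $X$ has a repeated value. Then $d(x,y)\le1$. If $d(x,y)\ne0$ and $x\neq y$, then $\delta=1$ or $y=x^\dagger$.
\end{lem}
\begin{proof}
The middle entries are distinct, so $X$ has one triple value, two double values, or one double value. In the first case there is only one admissible arrangement. In the second case there are only $x$ and $x^\dagger$, and $B$ contains every value. After making the values consecutive, $U_x$ and $U_{x^\dagger}$ are one dimensional, so $d\le1$ by \cite{L}.

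Suppose that there is one double value, with number $t$. Each admissible $x$ is $[e,t]$ or $[t,e]$, where $e=e(x)$ is the number of the unique value absent from $B$. Let $x\ne y$ and $d(x,y)\ne0$. Lemma \ref{test} gives the following implications:
\begin{align*}
y=[i',t],\ i'\ne t\ &\Longrightarrow\ e(x)\in\{i'-1,i'\},\\
y=[t,j'],\ j'\ne t\ &\Longrightarrow\ e(x)\in\{j',j'+1\},\\
x=[i,t],\ i\ne t\ &\Longrightarrow\ e(y)\in\{i,i+1\},\\
x=[t,j],\ j\ne t\ &\Longrightarrow\ e(y)\in\{j-1,j\}.
\end{align*}
Here the required $r$ always lies in $\{1,\dots,m\}$, since otherwise $i'\ge i$ and $j'\le j$ would force $x=y$. At least one of the four hypotheses holds, and the corresponding $\TT_r$ leads to one of the two cases already treated. Hence $d(x,y)\le1$.

If $x=[i,t]$ and $y=[i',t]$, the first or the third implication gives $i'=i+1$. Likewise $x=[t,j]$ and $y=[t,j']$ give $j'=j-1$. In the remaining cases, one of $x,y$ begins with $t$, the other ends with $t$, and neither is $[t,t]$. The two applicable implications then give $e(x)=e(y)$, so $y=x^\dagger$.
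\end{proof}

\begin{lem}\label{regular}
Suppose that $X$ has no repeated value. Then $d(x,y)\le1$. If $d(x,y)\neq0$ and $\delta\ge3$, then either $y=x^\dagger$, or $x$ and $y$ are the left and right ends of one of the chains
\begin{equation}\label{chains}
\begin{aligned}
{}[r,r+1]&\to[r+1,r]\to[r+2,r],\\
[r,r+2]&\to[r+1,r+2]\to[r+2,r+1],\\
[r+1,r+2]&\to[r+2,r+1]\to[r+2,r],\\
[r,r+2]&\to[r,r+1]\to[r+1,r].
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Let $x\ne y$ and $d(x,y)\ne0$. Then $y\ne[0,m]$, so case (a) or (b) of Lemma \ref{test} applies, and Lemma \ref{singular} gives $d(x,y)\le1$. The four cases of Lemma \ref{test} also give
\begin{gather*}
i'\in\{i,i+1,j,j+1\},\qquad j'\in\{i-1,i,j-1,j\},\\
\{i,i+1\}\cap\{i',j'\}\ne\emptyset,\qquad\{j-1,j\}\cap\{i',j'\}\ne\emptyset.
\end{gather*}
When the relevant $r$ is out of range, the condition follows instead from $i'\ge i$ and $j'\le j$.

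Thus $i'-i\ge2$ implies $i'\in\{j,j+1\}$ and $j'\in\{i,i+1\}$. Similarly, $j-j'\ge2$ implies $j'\in\{i-1,i\}$ and $i'\in\{j-1,j\}$. If both inequalities hold, then $y=[j,i]=x^\dagger$.

Suppose that $\delta\ge3$ and $j-j'\le1$, so that $i'-i\ge2$. If $j=j'$, then $i'\le j+1\le i+2$, contradicting $\delta\ge3$. Hence $j=j'+1$, and the pair $(x,y)$ is one of
$$
([i,i+1],[i+2,i]),\quad([i,i+2],[i+2,i+1]),\quad([i,i+2],[i+3,i+1]).
$$
The first two occur in \eqref{chains}. For the third, $\TT_{i+3}$ produces the pair $([i,t],[t,i+1])$, where $t=i+2$ is the number of the double value. This pair has $d=0$ by Lemma \ref{singular}, so the third is excluded by Lemma \ref{test} (a).

All the conditions used are preserved by the substitution $[i,j]\mapsto[m-j,m-i]$. It turns the case just treated into the case $i'-i\le1$, and the first two chains into the last two.
\end{proof}

\subsection{Lifting the homomorphisms of large depth}
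\begin{lem}\label{chain}
If $x$ and $y$ are the ends of a chain in \eqref{chains}, then there is a nonzero liftable homomorphism $\MM(y)\to\MM(x)$.
\end{lem}
\begin{proof}
Each arrow exchanges two entries which stand in decreasing order. By Verma's theorem it gives an embedding of ordinary Verma modules, which induces a homomorphism of the generalized Verma modules. These have depth at most $2$, so their composite $\Phi\colon\MM(y)\to\MM(x)$ is liftable by \eqref{shallow}.

Let $\TT$ merge the values numbered $r,r+1,r+2$. Then $\bar x=\bar y$, and this arrangement is admissible. The functor $\TT$ takes the embedding $\VV(y)\to\VV(x)$ to an injective endomorphism of $\VV(\bar x)$, hence to an isomorphism. Therefore $\TT\Phi$ maps onto $\MM(\bar x)\ne0$, and $\Phi\ne0$.
\end{proof}

\begin{prop}\label{swap}
Let $x=(a\,|\,B\,|\,c)$ be integral with $a>c$, and suppose that some $b\in B$ satisfies $c\le b\le a$. Then there is a nonzero liftable homomorphism $\MM(x^\dagger)\to\MM(x)$.
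\end{prop}
\begin{proof}
We call $a$ {\it free} if $a\notin B$ and $a<b_1$, and we call $c$ {\it free} if $c\notin B$ and $c>b_n$. We use induction on the number of free entries.

If neither entry is free, a translation equivalence takes $x$ to $(a\,|\,n,\dots,1\,|\,c)$ with $0\le c<a\le n+1$. The assertion then follows from Propositions \ref{scalar} and \ref{trans} (i).

Suppose that $a$ is free; in particular it is simple. Let $u$ and $v$ be the values of $X$ immediately above and below $a$. Then $u$ is a simple entry of $B$. Also $v\in B$, since otherwise $v=c$ and no entry of $B$ would lie in the interval $[c,a]$. Let $\TT$ merge $u$ and $a$. The arrangement $\bar x$ satisfies the hypotheses and has one free entry fewer. By induction there is a nonzero liftable homomorphism $\MM(\bar x^\dagger)\to\MM(\bar x)$.

The admissible arrangements over $\bar x$ are $x^-=x$ and the arrangement $x^+$ obtained by exchanging $a$ and $u$. Those over $\bar x^\dagger$ are $y^+=x^\dagger$ and $y^-=(x^+)^\dagger$. The last entry of $y^+$ is the simple entry $a$, and the middle block of $x^+$ contains both $a$ and $v$. Hence $d(x^+,y^+)=0$ by Lemma \ref{test} (b), and Proposition \ref{trans} (ii) gives the assertion.

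If $c$ is free, we take $u$ immediately below $c$ and $v$ immediately above it, and merge $c$ with $u$. Again $x^-=x$ and $y^+=x^\dagger$, and the middle block of $x^+$ contains both $c$ and $v$. Now Lemma \ref{test} (a) gives $d(x^+,y^+)=0$, and we conclude in the same way.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{main}]
We must show that every nonzero homomorphism $\Phi\colon\MM(y)\to\MM(x)$ is liftable. If $x=y$, then $\Phi$ is a scalar, so we assume that $x\ne y$.

Suppose that $x$ is not integral. Since $a+c\in\Z$, neither $a$ nor $c$ is an integer. Hence $B'=B$, so $y=x^\dagger$ and $a-c$ is a positive integer. The weights $x$ and $x_0=(c+1\,|\,n,\dots,1\,|\,c)$ have an integral difference, and both are dominant and regular for their integral root system. A translation equivalence therefore takes $\Phi$ to a homomorphism $\MM(x_0^\dagger)\to\MM(x_0)$, which has order at most $2$ by \eqref{order}. So $\Phi$ is liftable by Lemma \ref{two} and Proposition \ref{trans} (i).

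Suppose that $x$ is integral. By \eqref{shallow} we may assume that $\delta\ge3$. Lemmas \ref{singular} and \ref{regular} show that $d(x,y)=1$, so it suffices to find one nonzero liftable homomorphism. They also show that $x,y$ are the ends of a chain in \eqref{chains}, or that $y=x^\dagger$. The first case is Lemma \ref{chain}. In the second case $a>c$, and $\delta\ge3$ implies that some value of $X$ lies strictly between $c$ and $a$. This value belongs to $B$, so Proposition \ref{swap} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{long}]
The first bundle of a BGG sequence has an integral label $x$ with $a>b_1>\dots>b_n>c$, and the last bundle has the label $x^\dagger$. By Proposition \ref{swap}, there is a nonzero invariant operator $D$ between them on $G/P$ with a curved analogue $\mathcal D$. The formal adjoint $\mathcal D^*$ is a CR invariant natural operator between the same bundles. Since $d(x,x^\dagger)=1$, we have $D^*=\mu D$ with $|\mu|=1$. After multiplying by a constant, we may assume that $D^*=D$. Then $(\mathcal D+\mathcal D^*)/2$ has the required properties.
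\end{proof}

For an example, let $n\ge2$ and take $F=\wedge^2\C^{n+2}$. Translation by $F$ sends the label $(n+1\,|\,n,\dots,1\,|\,0)$ of $\calE(0,0)$ to
$$
x=(n+2\,|\,n+1,n-1,\dots,1\,|\,0),
$$
the label of a bundle of rank $n$. The longest operator on this bundle is a composite of three operators: the splitting operator $\calE[U_x]\to\calE[F]$ of Lemma \ref{split}, the operator $\calP_{n+1}$ coupled to the tractor bundle $\calE[F]$, and the operator of Lemma \ref{split} from $\calE[F]\otimes\calE(-n-1,-n-1)$ to $\calE[U_{x^\dagger}]$. The middle operator is well defined because the term containing $w'$ in the proof of Proposition \ref{indep} vanishes.

\begin{thebibliography}{GJMS}
\bibitem[BC]{BC}B. D. Boe and D. H. Collingwood,
{\it A comparison theory for the structure of induced representations,}
J. Algebra {\bf 94} (1985), 511--545.

\bibitem[CD]{CD}D. M. J. Calderbank and T. Diemer,
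{\it Differential invariants and curved Bernstein--Gelfand--Gelfand sequences,}
J. Reine Angew. Math. {\bf 537} (2001), 67--103.

\bibitem[CS]{CS}A. \v Cap and J. Slov\'ak,
{\it Parabolic Geometries I: Background and General Theory,}
Amer. Math. Soc., 2009.

\bibitem[CSS]{CSS}A. \v Cap, J. Slov\'ak and V. Sou\v cek,
{\it Bernstein--Gelfand--Gelfand sequences,}
Ann. of Math. {\bf 154} (2001), 97--113.

\bibitem[CSo1]{CSo1}A. \v Cap and V. Sou\v cek,
{\it Curved Casimir operators and the BGG machinery,}
SIGMA {\bf 3} (2007), 111.

\bibitem[CSo2]{CSo2}A. \v Cap and V. Sou\v cek,
{\it Relative BGG sequences; II. BGG machinery and invariant operators,}
{\tt arXiv:1510.03986}

\bibitem[D]{D}S. K. Donaldson,
{\it Boundary value problems for Yang--Mills fields,}
J. Geom. Phys. {\bf 8} (1992), 89--122.

\bibitem[ER]{ER}M. G. Eastwood and J. W. Rice,
{\it Conformally invariant differential operators on Minkowski space and their curved analogues,}
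Comm. Math. Phys. {\bf 109} (1987), 207--228.

\bibitem[ES]{ES}M. G. Eastwood and J. Slov\'ak,
{\it Semiholonomic Verma modules,}
J. Algebra {\bf 197} (1997), 424--448.

\bibitem[Fe]{Fe}C. Fefferman,
{\it Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains,}
Ann. of Math. {\bf 103} (1976), 395--416.

\bibitem[GG]{GG}A. R. Gover and C. R. Graham,
{\it CR invariant powers of the sub-Laplacian,}
J. Reine Angew. Math. {\bf 583} (2005), 1--27.

\bibitem[GH]{GH}A. R. Gover and K. Hirachi,
{\it Conformally invariant powers of the Laplacian---A complete non-existence theorem,}
J. Amer. Math. Soc. {\bf 17} (2004), 389--405.

\bibitem[G]{G}C. R. Graham,
{\it Conformally invariant powers of the Laplacian, II: Nonexistence,}
J. London Math. Soc. {\bf 46} (1992), 566--576.

\bibitem[GJMS]{GJMS}C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling,
{\it Conformally invariant powers of the Laplacian, I: Existence,}
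J. London Math. Soc. {\bf 46} (1992), 557--565.

\bibitem[HMM]{HMM}K. Hirachi, T. Marugame and Y. Matsumoto,
{\it Variation of total $Q$-prime curvature on CR manifolds,}
with an appendix by A. R. Gover and K. Hirachi, {\tt arXiv:1510.03221}

\bibitem[H]{H}J. E. Humphreys,
{\it Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$,}
Amer. Math. Soc., 2008.

\bibitem[J]{J}J. C. Jantzen,
{\it Moduln mit einem h\"ochsten Gewicht,}
Lecture Notes in Math. {\bf 750}, Springer, 1979.

\bibitem[JL]{JL}D. Jerison and J. M. Lee,
{\it Intrinsic CR normal coordinates and the CR Yamabe problem,}
J. Differential Geom. {\bf 29} (1989), 303--343.

\bibitem[L]{L}J. Lepowsky,
{\it Uniqueness of embeddings of certain induced modules,}
Proc. Amer. Math. Soc. {\bf 56} (1976), 55--58.

\bibitem[M1]{M1}T. Marugame,
{\it GJMS operators and $Q$-curvature for conformal Codazzi structures,}
arXiv preprint, February 2016.

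\bibitem[M2]{M2}T. Marugame,
{\it Self-dual Einstein ACH metrics and CR GJMS operators in dimension three,}
{\tt arXiv:1802.01264}
\end{thebibliography}
\end{document}
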